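\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs,hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pm}{\mathscr P_-}
\newcommand{\cPm}{\overline{\mathscr P}_-}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\Pf}{\mathfrak P}
\newcommand{\nm}[1]{\|#1\|}
\newcommand{\hh}[1]{\|#1\|_{\dot H^{1/2}}}
\newcommand{\dq}[1]{\langle #1\rangle}
\newcommand{\lec}{\lesssim}
\newcommand{\pv}{\operatorname{pv}\!}
\renewcommand{\a}{\alpha}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

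\begin{document}

\title[2D water waves with non-$C^1$ interfaces]{A short proof of wellposedness for the 2D water wave equation with non-$C^1$ interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu proved that the two dimensional gravity water wave equation is locally wellposed in an energy class containing interfaces with angled crests, at which the Taylor coefficient vanishes. We give a short proof of this theorem. The a priori estimate is reduced to one pointwise bound for a trilinear integral. Uniqueness is obtained from a single difference energy, and holds in a larger class, without assuming that the solutions are limits of smooth ones.
\end{abstract}

\maketitle

\section{Introduction}

An ideal irrotational fluid of unit density fills a plane region $\Omega(t)$ of infinite depth, below an interface $\Sigma(t)$. With unit gravity $-\mathbf k$ and no surface tension, its velocity $\mathbf v$ and pressure $P$ satisfy
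\begin{equation}\label{euler}
\begin{cases}
\mathbf v_t+(\mathbf v\cdot\nabla)\mathbf v=-\mathbf k-\nabla P,\quad \operatorname{div}\mathbf v=\operatorname{curl}\mathbf v=0&\text{in }\Omega(t),\\
P=0&\text{on }\Sigma(t),\\
\Sigma(t)\text{ is carried by }\mathbf v.
\end{cases}
\end{equation}
The Cauchy problem was solved for small data by Nalimov \cite{na}, Yosihara \cite{yo} and Craig \cite{cr}, and for arbitrary Sobolev data by Wu \cite{wu97}. For rougher data see \cite{abz,hit,iptt}. These works rely on a positive lower bound for the Taylor coefficient $-\partial P/\partial\mathbf n$.

At an angled crest there is no such bound. Kinsey and Wu \cite{kw} found an energy that stays finite at acute crests, and proved an a priori estimate for it. Wu \cite{wu19} then established existence and uniqueness for all data of finite energy. Agrawal showed that these solutions include cusps and that their singularities are rigid \cite{ag20}. He later obtained a scale invariant energy estimate and a sharper blow-up criterion \cite{ag23}. For crests whose angle changes in time, see C\'ordoba, Enciso and Grubic \cite{ceg}.

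We give a new proof of the main theorem of \cite{wu19}, restated below as Theorem~\ref{main}. Let $R$ be the reciprocal of the derivative of the Riemann map, so that the crests are zeros of $R$. There are two simplifications.

The first concerns the a priori estimate. The energy bounds $R'$ in $L^2$, so $|R|$ is essentially constant on an interval of length comparable to $|R(\a)|^2$ around $\a$. Rescaling this interval to unit length removes the degeneracy. All the nonlocal coefficients to be estimated are instances of one trilinear integral, and the rescaling gives a pointwise bound for its first two derivatives (Lemma~\ref{key}). That bound yields the energy estimate, the equivalence of energies and the blow-up criterion.

The second concerns uniqueness. In \cite{wu19}, smooth solutions with different data are compared. Their weights $R$ need not be comparable, and three coupled difference energies are used. We pass to the limit first, and compare two rough solutions with the same data. Along particle paths their weights differ by a bounded factor, and one energy at the lowest of those levels suffices. The resulting Theorem~\ref{unique} needs no approximability hypothesis and appears to be new.

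Much of the framework is borrowed. The interface equations are those of \cite{wu97}, in the variables of Dyachenko \cite{dy}, and formula \eqref{phi} is from \cite{wu16}. The top order unknown and the form of its energy are from \cite{kw}. From \cite{wu19} we take the comparison of solutions along particle paths with an adjusted weight in the energy, the Poisson regularization, and the arguments for the convergence of the Riemann maps and for the chord-arc property. The norm $W$ below appears in \cite{ag21}. Freezing a slowly varying weight is a standard device. In the nondegenerate case, difference estimates at low regularity are the basis of the uniqueness theorem in \cite{iptt}.

Apart from textbook analysis, the only result used without proof is the classical local theory for smooth interfaces, Theorem~\ref{smooth}. We do not reprove the quantitative stability inequality \cite[Theorem 3.7]{wu19}, which is an intermediate step there and is not needed here. Continuous dependence on the data follows from our argument (Remark~\ref{cont}).

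\subsection{Outline of the paper}
The equations are set up in \S\ref{prelim} and the results are stated in \S\ref{results}. The a priori estimate and the blow-up criterion are proved in \S\ref{pf1}, uniqueness in \S\ref{pf2}, and the main theorem in \S\ref{pf3}. Two appendices contain elementary inequalities and identities.

\subsection{Notation and convention}
Points of the lower half plane $\Pm$ are $z=x+iy$. A prime denotes $\partial=\partial_\a$ on $\R$. We write $\nm\cdot_p$ for the norm of $L^p(\R)$, and $H^\infty=\bigcap_nH^n(\R)$. Put
\[
\HH f(\a)=\frac1{\pi i}\pv\int\frac{f(\beta)}{\a-\beta}\,d\beta,\qquad \PP=\tfrac12(I+\HH),\qquad |\partial|=i\HH\partial .
\]
We call $f\in L^2$ holomorphic if $\HH f=f$, and identify it with its Poisson extension $K_y*f$ to $\Pm$. With $s=\a-\beta$, let
\[
\dq f(\a,\beta)=\frac{f(\a)-f(\beta)}{s},\qquad
\Gamma(f,g;\omega)(\a)=\frac1\pi\int\dq f\dq g\,\omega(\beta)\,d\beta,\qquad \Gamma(f,g)=\Gamma(f,g;1).
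\]
Thus $\hh f^2=\int\bar f\,|\partial|f=\frac1{2\pi}\iint|\dq f|^2$. The uncentered maximal operator is $\M$, and the maximal truncated Hilbert transform is $\HH^*$. Both are bounded on $L^2$ \cite{st}. The symbol $C(\cdot)$ denotes increasing functions that may change from line to line. Results of \cite{wu19} are numbered as in its arXiv version.

\section{Preliminaries}\label{prelim}

\subsection{The interface equations in the Riemann mapping variable}
Let $\Psi(\cdot,t):\Pm\to\Omega(t)$ be the Riemann map, with $\Psi_z\to1$ at infinity, and let $U=\bar{\mathbf v}\circ\Psi$. Denote the boundary values of $\Psi$, $U$, $1/\Psi_z$ by $Z$, $u$, $R$. Set
\[
b=\Re(I-\HH)(\bar uR),\quad A=1+\tfrac12\Gamma(u,\bar u)\ge1,\quad w=AR,\quad D=R\partial,\quad D_t=\partial_t+b\partial .
\]
The interface equations of \cite{wu97,wu19} are $D_tZ=\bar u$ and
\begin{equation}\label{ww}
D_tu=i-iw,\qquad D_tR=R\,(b'-D\bar u),
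\end{equation}
with $u$ and $R-1$ holomorphic. In Wu's notation $u=\bar Z_t$, $R=1/Z_{,\a'}$ and $A=A_1$. The Taylor coefficient is $|w|$. Define
\[
\eta=\bar Ru'=\overline{D\bar u},\qquad m=\Im\Gamma(R,\bar u),\qquad\psi=\eta+m .
\]
By Appendix~\ref{iden},
\begin{equation}\label{bA}
b'=2\Re\eta+m,\qquad -iA=-i+\bar uu'-\PP(|u|^2)'.
\end{equation}
Hence $D_tR=\psi R$. In terms of the holomorphic function $B=b-\bar uR=\PP(u\bar R-\bar uR)$, the system \eqref{ww} reads
\begin{equation}\label{hol}
\partial_tu=-Bu'+i-R\big(i+\PP(|u|^2)'\big),\qquad \partial_tR=B'R-BR'.
\end{equation}

A \emph{solution} of \eqref{ww} on $[0,T]$ will mean a pair of holomorphic functions $u,R-1\in L^\infty([0,T];H^1)$ that satisfies \eqref{ww} in distributions, with $R(\cdot,t)$ free of zeros in the open half plane. Zeros on $\R$ are allowed. Since $H^1$ is an algebra in which weakly convergent sequences converge locally uniformly, we have:
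\begin{equation}\label{weak}
\begin{gathered}
\text{as functions of $(u,R-1)\in H^1\times H^1$, both $b,B\in H^1$, and $w-1$ and}\\
\text{the right sides of \eqref{hol} in $L^2$, are bounded and weakly sequentially continuous.}
\end{gathered}
\end{equation}
So a solution is Lipschitz in $t$ with values in $L^2$, weakly continuous in $H^1$, and uniformly continuous on $\R\times[0,T]$.

When $b'$ is bounded, the flow $h_t=b\circ h$, $h(\a,0)=\a$ is bi-Lipschitz, with $h'=\exp\int_0^tb'\circ h$ and $\partial_t(f\circ h)=(D_tf)\circ h$. Changing variables by $h$ gives
\begin{equation}\label{transport}
\frac d{dt}\nm f_2^2\le2\nm f_2\nm{D_tf}_2+\nm{b'}_\infty\nm f_2^2 .
\end{equation}

\subsection{Smooth solutions}
Call a holomorphic pair $u,R-1\in H^\infty$ \emph{smooth} if $R$ has no zeros in $\cPm$.

\begin{theorem}[{\cite[Theorem 5.11 and \S6]{wu97}, as recalled in \cite[Theorem 2.3]{wu19}}]\label{smooth}
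For smooth data, \eqref{ww} has a unique maximal solution with $u,\,R-1,\,1/R-1\in C^1([0,T^*);H^n)$ for all $n$. If $T^*<\infty$, then $\nm{1/R}_\infty+\nm u_{H^{7/2}}+\nm{w-1}_{H^3}$ is unbounded on $[0,T^*)$.
\end{theorem}

The winding number of $R$ along $\R$ is constant in time, so $R$ acquires no zeros in $\Pm$. Define a real function $\phi$ by
\begin{equation}\label{phi}
A\phi=2\Im\Gamma(w,\bar u)-\Re\Gamma(\bar u,\bar u;Du).
\end{equation}
The following identities are verified in Appendix~\ref{iden}.

\begin{proposition}\label{struct}
For a smooth solution,
\begin{gather}
D_tA=(\phi-m)A,\qquad D_tw=\bar w\,Du+\phi w,\label{dtw}\\
[D_t,D^k]=-\sum_{j=1}^k\binom kj(D^j\bar u)D^{k+1-j}.\label{comm}
\end{gather}
\end{proposition}

\subsection{Recovering the water wave equation}\label{recover}
In $\Pm$ the Euler equation takes the form
\begin{equation}\label{sys}
\Psi_zU_t-\Psi_tU_z+\bar UU_z-i\Psi_z=-2\partial_z\Pf,\qquad\Delta\Pf=-2|U_z|^2,\qquad\Pf|_{\R}=0 .
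\end{equation}
Given a solution of \eqref{ww} and a primitive $\Psi_0$ of $1/R(\cdot,0)$ in $\Pm$, put
\begin{equation}\label{ext}
U=K_y*u,\qquad\Psi=\Psi_0-\int_0^t\frac BR\,d\tau,\qquad\Pf=-y-\tfrac12|U|^2+\tfrac12K_y*|u|^2 .
\end{equation}
By \eqref{weak} these functions are $C^1$ on $\Pm\times[0,T]$. Every term of \eqref{hol} extends holomorphically to $\Pm$. The second equation says that $\partial_t(1/R)=-\partial_z(B/R)$, so $\Psi_z=1/R$. The extension of $\PP(|u|^2)'$ is $\partial_z(K_y*|u|^2)$, so the first equation, divided by $R$, is the first equation of \eqref{sys}. The other two are clear. For smooth solutions, $\Psi_t=-B/R$ is equivalent to $D_tZ=\bar u$.

Suppose that $\Psi$ is continuous up to $\R$ and that $Z(\cdot,t)$ is a Jordan curve. By the argument principle, $\Psi(\cdot,t)$ maps $\Pm$ bijectively onto the region below this curve. By the chain rule, $(\bar{\mathbf v},P)=(U,\Pf)\circ\Psi^{-1}$ then satisfies the first two lines of \eqref{euler}. The last line holds if $\partial_t(Z\circ h)=\bar u\circ h$.

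\section{Wellposedness in a class with non-$C^1$ interfaces}\label{results}

\subsection{The a priori estimate}
The energy of \cite{kw,wu19} is $\E=\E_1+|R(0,t)|^2$, where
\[
\E_1=\nm{u'}_2^2+\nm{R'}_2^2+\nm{D^2u}_2^2+\nm{D^2R}_2^2+\hh{Du}^2+\hh{RD^2u}^2 .
\]
For rough pairs, each term means the supremum of the corresponding norm over the lines $y=\text{const}<0$, with $D=R\partial_z$. The two readings agree for $u,R-1\in H^4$, because $K_y*$ is a contraction on $L^2$ and on $\dot H^{1/2}$.

\begin{theorem}\label{apriori}
For each $\Lambda$ there is $T=T(\Lambda)>0$ such that every smooth solution with $\E_1(0)\le\Lambda$ satisfies $\E_1(t)\le C(\Lambda)$ on $[0,T]\cap[0,T^*)$.
\end{theorem}

\subsection{A blow-up criterion and a uniqueness theorem}

\begin{theorem}\label{blowup}
If a smooth solution has $T^*<\infty$, then $\E_1$ is unbounded on $[0,T^*)$.
\end{theorem}

Call a solution of \eqref{ww} \emph{admissible} if
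\begin{equation}\label{adm}
\sup_{[0,T]}\big(\nm u_{H^1}+\nm{R-1}_{H^1}+\nm{w'}_2+\nm{Du}_\infty+\hh{Du}\big)<\infty .
\end{equation}

\begin{theorem}\label{unique}
Two admissible solutions with the same data coincide. Every solution with $\sup_{[0,T]}\E_1<\infty$ is admissible.
\end{theorem}

\subsection{The main theorem}
Let $\Omega(0)$ lie below a Jordan curve that tends to horizontal lines at infinity. Let $\Psi_0$ be its Riemann map, which is continuous on $\cPm$, normalized by $\partial_z\Psi_0\to1$. Let $U_0$ be holomorphic in $\Pm$, and let $R_0=1/\partial_z\Psi_0$. We assume
\begin{equation}\label{data}
\E_1(0)<\infty,\qquad c_0:=\sup_{y<0}\big(\nm{U_0(\cdot+iy)}_2+\nm{R_0(\cdot+iy)-1}_2\big)<\infty .
\end{equation}
The boundary values $u_0$ and $R_0-1$ then belong to $H^1$. The notion of solution in \cite[Definition 3.8]{wu19} is the following.

\begin{definition}\label{def}
A solution of the Cauchy problem for \eqref{sys} is a triple $(U,\Psi,\Pf)$, continuous on $\cPm\times[0,T]$, that satisfies \eqref{sys} and takes the data $(U_0,\Psi_0)$. The functions $U,\Psi$ are holomorphic in $z$ and $C^1$ in the interior, and $(U,\Psi_z)\to(0,1)$ at infinity. Moreover, there must be solutions $(Z_n,u_n,R_n)$ of the interface equations, with $(u_n,R_n-1,1/R_n-1)\in C^j([0,T];H^{r+1/2-j}\times H^{r-j}\times H^{r-j})$ for $j=0,1$ and some $r\ge4$, such that:
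\begin{enumerate}
\item[(a)] $\E_n+\nm{u_n}_2+\nm{R_n-1}_2$ is bounded uniformly in $n$ and $t$;
\item[(b)] $(U_n,\Psi_n,R_n,\Pf_n)\to(U,\Psi,1/\Psi_z,\Pf)$ locally uniformly on $\cPm\times[0,T]$;
\item[(c)] at $t=0$, $(u_n,R_n,w_n)$ converges in $\dot H^{1/2}$, $R_n$ in $L^\infty$, and $R_n\bar u_n'$ in $L^2$, to the corresponding quantities of the data.
\end{enumerate}
\end{definition}

As in \cite{wu19}, solutions of \eqref{euler} are understood through this representation.

\begin{theorem}[{Wu \cite[Theorem 3.9]{wu19}}]\label{main}
Assume \eqref{data}.

1. There is $T>0$, depending only on an upper bound for $\E_1(0)$, such that the Cauchy problem for \eqref{sys} has a unique solution on $[0,T]$. The functions $U,\Psi,1/\Psi_z,\Pf$ are continuous on $\cPm\times[0,T]$, the functions $U,\Psi,\Pf$ are $C^1$ on $\Pm\times[0,T]$, and
\[
\sup_{[0,T]}\Big(\E_1(t)+\sup_{y<0}\big(\nm{U(\cdot+iy,t)}_2+\nm{1/\Psi_z(\cdot+iy,t)-1}_2\big)\Big)<\infty .
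\]
While $Z(\cdot,t)$ is a Jordan curve, $(\bar{\mathbf v},P)=(U,\Pf)\circ\Psi^{-1}$ solves \eqref{euler}.

2. Suppose also that $Z_0=\Psi_0|_\R$ is chord-arc: $Z_0'\in L^1_{loc}$ and, for some $0<\delta<1$,
\[
\delta\int_\a^\beta|Z_0'|\le|Z_0(\a)-Z_0(\beta)|\le\int_\a^\beta|Z_0'|\qquad\text{for all }\a<\beta .
\]
There is $T_1>0$, depending only on the same bound for $\E_1(0)$, such that the interface stays chord-arc on $[0,\min\{T,\delta/T_1\}]$. On this interval \eqref{euler} has a unique solution with the above bounds.
\end{theorem}

Since $\E_1\le\E$, the times may in particular be taken to depend only on $\E(0)$, as in \cite{wu19}.

\section{The proof of Theorems~\ref{apriori} and \ref{blowup}}\label{pf1}

\subsection{A basic energy inequality}
The same inequality will be used for all three theorems.

\begin{lemma}\label{energy}
Let $R$, $b$, $b'$ be bounded, and let $\kappa>0$ with $\kappa$, $1/\kappa$, $D_t\kappa$ bounded. Suppose that $\theta,D_t\theta\in L^\infty_tH^1$ and $q,g\in L^\infty_tL^2$ satisfy
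\begin{equation}\label{lin}
D_t\theta=Rq,\qquad D_tq+i\kappa\bar R\theta'=g .
\end{equation}
Then $E=\hh\theta^2+\int|q|^2/\kappa$ is Lipschitz in $t$, and
\[
\frac{dE}{dt}\lec E+\nm q_2\big(\nm g_2+\nm{R(I-\HH)\theta'}_2\big).
\]
The constant depends only on the bounds for $b'$, $\kappa$, $1/\kappa$ and $D_t\kappa$.
\end{lemma}

\begin{proof}
Change variables by $h$. The first term of $E$ becomes the integral of $|\theta\circ h(\a)-\theta\circ h(\beta)|^2$ against the kernel $h'(\a)h'(\beta)/2\pi(h(\a)-h(\beta))^2$. The logarithmic time derivative of this kernel is at most $4\nm{b'}_\infty$. Hence, up to $O(E)$, the derivative of $E$ is
\[
2\Re\int\Big(i\HH\theta'\,\overline{D_t\theta}+\frac{\bar q\,D_tq}\kappa\Big)=2\Re\int\Big(i\bar R(\HH-I)\theta'+\frac g\kappa\Big)\bar q .\qedhere
\]
\end{proof}

\subsection{A weighted trilinear estimate}
In this subsection $R$ is any nowhere vanishing function on $\R$ with $\nm{R'}_2\le K$, where $K\ge1$. Constants depend only on $K$. Define
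\begin{gather*}
\nm f_Y=\nm{f'}_2+\nm{Rf'}_\infty+\nm{R^2f''}_2,\\
\nm\omega_W=\nm\omega_\infty+\nm{R\omega'}_2,\qquad\nm\omega_V=\nm\omega_W+\nm{R^2\omega'}_\infty+\nm{R^3\omega''}_2 .
\end{gather*}
These are invariant under complex conjugation. If $Df$ vanishes at infinity, then $\nm{Df}_\infty^2\le2\int|Df||(Df)'|\le2\nm{f'}_2\nm{D^2f}_2$. Since $D^2f=R^2f''+R'Df$, it follows that
\begin{equation}\label{Y}
\nm f_Y\approx\nm{f'}_2+\nm{D^2f}_2 .
\end{equation}
The product rule gives
\begin{equation}\label{prod}
\nm{\omega_1\omega_2}_V\lec\nm{\omega_1}_V\nm{\omega_2}_V,\qquad\nm{\omega f}_Y\lec\nm\omega_V\big(\nm f_Y+\nm{f/R}_\infty\big),
\end{equation}
and $\nm{1/\omega}_V\lec\nm\omega_V^2$ when $\omega\ge1$.

\begin{lemma}\label{key}
If $f',g'\in H^2$, then $\nm{\Gamma(f,g;\omega)}_V\lec\nm f_Y\nm g_Y\nm\omega_W$.
\end{lemma}

\begin{proof}
Normalize the three norms on the right to be $1$, and write $\Gamma=\Gamma(f,g;\omega)$. By \eqref{A1}, $|\Gamma|\lec1$. Let
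\[
f^*=\M(f')+\M(R^2f'')+\HH^*(R^2f''),
\]
so that $\nm{f^*}_2\lec1$. It suffices to prove that at every point $\a$
\begin{equation}\label{pointwise}
|R^2\Gamma'|\lec1,\qquad|R\Gamma'|+|R^3\Gamma''|\lec f^*+g^* .
\end{equation}
Both the hypotheses and \eqref{pointwise} are invariant under the scaling
\[
(R,f,g)\mapsto\ell^{-1/2}(R,f,g)(\ell\,\cdot),\qquad\omega\mapsto\omega(\ell\,\cdot).
\]
So we may assume $|R(\a)|=2K$. Since $|R(\a)-R(\beta)|\le K|s|^{1/2}$, we then have $K\le|R|\le3K$ on $I=[\a-1,\a+1]$. Therefore $f',g'$ are $O(1)$ in $L^\infty(I)$, and $f'',g'',\omega'$ are $O(1)$ in $L^2(I)$.

Let $F=\dq f$ and $G=\dq g$. We have
\[
F=\int_0^1f'(\a-\tau s)\,d\tau,\quad F_\a=\int_0^1(1-\tau)f''(\a-\tau s)\,d\tau=\frac{f'(\a)-F}s,\quad F_{\a\a}=\frac{f''(\a)-2F_\a}s .
\]
Use the first expression for $F_\a$ when $|s|\le1$ and the second when $|s|>1$. With $f^*=f^*(\a)$, this gives
\[
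|F|\lec(1+|s|)^{-1/2},\quad|F_\a|\lec\min\{|s|^{-1/2},|s|^{-1}\},\quad|F_\a|\lec\frac{f^*}{1+|s|},\quad|F_{\a\a}|\lec\frac{f^*}{|s|},
\]
and likewise for $G$. It follows that $|\Gamma'|\lec\min\{1,f^*+g^*\}$, and that
\[
\int|F_\a G_\a|\,d\beta+\int_{|s|>1}|F_{\a\a}G|\,d\beta\lec f^* .
\]
By symmetry in $f$ and $g$, the only part of $\Gamma''$ left to bound is $\int_{|s|<1}F_{\a\a}G\,\omega(\beta)\,d\beta$. In this range $G\omega(\beta)=g'(\a)\omega(\a)+O(|s|^{1/2})$, and the error contributes $O(f^*)$. Since $F_{\a\a}=\int_0^1(1-\tau)^2f'''(\a-\tau s)\,d\tau$,
\[
\int_{|s|<1}F_{\a\a}\,d\beta=\pv\int_{-1}^1(1-|x|)^2\,\frac{f''(\a+x)}x\,dx .
\]
Finally, $(1-|x|)^2=R(\a+x)^2/R(\a)^2+O(|x|^{1/2})$. So the last integral is bounded by a constant times $\HH^*(R^2f'')(\a)+\M(R^2f'')(\a)$.
\end{proof}

\subsection{Quantities controlled by the energy}
Let $N_0=\nm{u'}_2^2+\nm{R'}_2^2+\nm{D^2u}_2^2$.

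\begin{lemma}\label{control}
Let $u,R-1\in H^4$ be holomorphic, with $R\ne0$ on $\R$.
\begin{enumerate}
\item[(i)] The quantities $\nm u_Y$, $\nm{Du}_W$, $\hh{Du}$, $\nm{A^{\pm1}}_V$, $\nm{w'}_2$ and the $L^\infty$ norms of $m,\psi,b'$ are at most $C(N_0)$.
\item[(ii)] $1+\nm{D^2R}_2$ and $1+\nm{D^2w}_2$ are comparable, with constant $C(N_0)$.
\item[(iii)] $\nm R_Y$, $\nm w_Y$, $\nm\phi_V$, $\nm{\phi w}_Y$ and $\nm{(R\psi)'}_2$ are at most $C(\E_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first two bounds follow from \eqref{Y}. Since $Du$ is holomorphic, $\hh{Du}^2=\int i(Du)'\overline{Du}\le\nm{D^2u}_2\nm{u'}_2$. Lemma~\ref{key} bounds $A$ in $V$, hence also $1/A$ in $V$ and $w'=AR'+RA'$ in $L^2$. The rest follows from \eqref{A1} and \eqref{bA}.

(ii) Apply \eqref{Y} and \eqref{prod} to $w=AR$ and $R=w/A$.

(iii) The first two bounds follow from \eqref{Y} and (ii). Lemma~\ref{key} then bounds $m$ and, by \eqref{phi}, $A\phi$ in $V$. Now \eqref{prod} bounds $\phi$ and $\phi w$. Finally, $(R\psi)'=R'\psi+\bar R'Du+|R|^2u''+Rm'$.
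\end{proof}

For a smooth solution we also have
\begin{equation}\label{dtpsi}
\nm{D_t\psi}_\infty\le C(\E_1).
\end{equation}
Indeed, $D_t\bar\eta=iD\bar w-(D\bar u)^2$ by \eqref{comm}. By \eqref{B2} and \eqref{A1},
\[
|D_tm|\lec\nm{(R\psi)'}_2\nm{u'}_2+\nm{R'}_2\nm{w'}_2+\nm{b'}_\infty\nm{R'}_2\nm{u'}_2 .
\]

Next let $L_0=1+\nm u_2+\nm{R-1}_2$. By \eqref{A2}, the $L^2$ norms of $A-1$ and $m$ are at most $C(N_0)L_0$. The same bound holds for $\eta$, since $\nm R_\infty\le C(N_0)L_0$. It therefore holds for $D_tu=-iA(R-1)-i(A-1)$ and for $D_tR=\psi(R-1)+\psi$. By \eqref{transport},
\begin{equation}\label{low}
L_0(t)\le2L_0(0)\exp\big(t\,C(\textstyle\sup_{[0,t]}N_0)\big).
\end{equation}

\subsection{The proof of Theorem~\ref{apriori}}
For $k=2,3$ put
\[
p=D^ku,\qquad\theta=Rp,\qquad q=D_tp+\psi p,\qquad E_k=\hh\theta^2+\int\frac{|q|^2}A .
\]
Then $\theta$ is holomorphic, $D_t\theta=Rq$, and
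\begin{equation}\label{q}
q=-iD^kw+[D_t,D^k]u+\psi p .
\end{equation}
Let $\mathcal O_k$ stand for any linear combination of products $D^{j_1}f_1\cdots D^{j_n}f_n$, where $f_\nu\in\{u,\bar u,w,\bar w\}$, $j_\nu\ge1$ and $\sum(j_\nu-1)=k-1$. By \eqref{comm} and \eqref{ww}, the terms $[D_t,D^k]w$ and $D_t([D_t,D^k]u)$ have this form. So \eqref{dtw} gives
\[
D_t^2p=-iD^kD_tw+\mathcal O_k=-i\bar w\,Dp-iD^k(\phi w)+\mathcal O_k .
\]
Since $\bar w\,Dp=A\bar R(\theta'-R'p)$, the pair $(\theta,q)$ satisfies \eqref{lin} with $\kappa=A$ and
\begin{equation}\label{g}
g=-iD^k(\phi w)+\mathcal O_k+(D_t\psi+iA\bar RR')\,p+\psi D_tp .
\end{equation}
Lemma~\ref{energy} applies with constant $C(\E_1)$, because $D_tA=(\phi-m)A$. Together with \eqref{transport}, \eqref{dtpsi} and $D_tp=q-\psi p$, it shows that $N_k=E_k+\nm p_2^2$ satisfies
\begin{equation}\label{Nk}
\frac{dN_k}{dt}\le C(\E_1)\big(N_k+\nm{D^k(\phi w)}_2^2+\nm{\mathcal O_k}_2^2\big).
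\end{equation}

Take $k=2$ and $N=N_2+\nm{u'}_2^2+\nm{R'}_2^2$. By \eqref{q} and Lemma~\ref{control}(i), $\nm{q+iD^2w}_2\le C(N_0)$. With Lemma~\ref{control}(i) and (ii), this gives $\E_1\le C(N)$ and $N\le C(\E_1)$.

Each product in $\mathcal O_2$ has one factor $D^2f\in L^2$, and its other factors $Df$ are bounded. So the right side of \eqref{Nk} is at most $C(\E_1)$, by Lemma~\ref{control}. The functions
\[
D_t(u')=-iw'-b'u',\qquad D_t(R')=(R\psi)'-b'R'
\]
are also bounded in $L^2$ by $C(\E_1)$. Hence $dN/dt\le C(N)$, and the theorem follows.\qed

\subsection{The proof of Theorem~\ref{blowup}}
Suppose that $T^*<\infty$ and that $\E_1$ is bounded. Constants may now depend on this bound, on $T^*$ and on the data. From $R\circ h=R(\cdot,0)\exp\int_0^t\psi\circ h$ we get $|R|\approx1$. Hence $\nm f_Y\approx\nm{f'}_{H^1}$ and $\nm\omega_V\approx\nm\omega_\infty+\nm{\omega'}_{H^1}$. By Lemma~\ref{control} and \eqref{low}, $u$, $R-1$ and $w-1$ are bounded in $H^2$.

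Take $k=3$, and let $S=1+\nm{u'''}_2+\nm{w'''}_2$. In the identity
\begin{equation}\label{D3}
D^3f=R^3f'''+3R^2R'f''+R(RR')'f'
\end{equation}
the last two terms are $O(\nm{f'}_{H^1})$ in $L^2$. For $f\in\{u,\bar u,w,\bar w\}$ we also have $\nm{D^2f}_2\lec1$ and $\nm{D^2f}_\infty\lec1+\nm{f'''}_2$. A product in $\mathcal O_3$ contains either one factor $D^3f$ or two factors $D^2f$, so $\nm{\mathcal O_3}_2\lec S$. In the same way $\nm{[D_t,D^3]u}_2\lec1+\nm{u'''}_2$. Then \eqref{q} gives $S\lec1+N_3^{1/2}$.

By translation invariance,
\[
\Gamma(f,g;\omega)'=\Gamma(f',g;\omega)+\Gamma(f,g';\omega)+\Gamma(f,g;\omega').
\]
Since $\nm{u'}_Y+\nm{w'}_Y+\nm{(Du)'}_W\lec S$, Lemma~\ref{key} gives $\nm{A'}_V+\nm{(A\phi)'}_V\lec S$. Also $\nm{w'}_V\lec S$, while $A^{\pm1}$, $\phi$ and $w$ are bounded in the algebra $V$. Hence $\nm{R'}_V+\nm{(\phi w)'}_V\lec S$, and in particular $\nm{D^3(\phi w)}_2\lec S$.

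Now \eqref{Nk} reads $dN_3/dt\lec1+N_3$, so $N_3$ is bounded. Thus $u$, $w-1$ and $R-1$ are bounded in $H^3$, and $RD^3u$ is bounded in $H^{1/2}$. By \eqref{D3}, $RD^3u-R^4u'''$ is bounded in $H^1$. Since $R^{-4}$ is bounded and Lipschitz, $u$ is bounded in $H^{7/2}$. This contradicts Theorem~\ref{smooth}.\qed

\section{The proof of Theorem~\ref{unique}}\label{pf2}

For the second assertion of the theorem, apply Lemma~\ref{control}(i) to the smooth pairs $(u,R)(\cdot-i\epsilon,t)$, whose energy is at most $\E_1(t)$, and let $\epsilon\to0$. We turn to the first assertion. In this section constants depend on $T$ and on the bounds \eqref{adm}.

\subsection{Some preparations}
Let $(u,R)$ be admissible. By \eqref{A1} and \eqref{A2}, the functions $A-1$, $\eta$, $m$, $\phi$ and $b'$ are bounded in $L^2\cap L^\infty$.

\begin{lemma}\label{rough}
The identity $D_tA=(\phi-m)A$ holds for admissible solutions.
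\end{lemma}

\begin{proof}
By \eqref{B1}, $\Gamma$ extends to a bounded bilinear map $L^2\times H^1\to H^{-1}$. So $\partial_tA=\Re\Gamma(\partial_tu,\bar u)$, and the claim is
\[
\Re\Gamma(i-iw-bu',\bar u)+bA'=2\Im\Gamma(w-1,\bar u)-\Re\Gamma(\bar u,\bar u;Du)-Am .
\]
This relation contains no time derivative. It holds for every smooth pair, by Proposition~\ref{struct} applied to the solution with that pair as data. In particular it holds for $(u,R)(\cdot-i\epsilon,t)$. By \eqref{A1}--\eqref{A3}, both sides are continuous from $(u,R-1)\in H^1\times H^1$ to $H^{-1}$. Let $\epsilon\to0$.
\end{proof}

In the next lemma a factor $R$ compensates for the possible unboundedness of $u'$.

\begin{lemma}\label{gain}
If $v\in L^2$ and $Rv,\theta\in H^1$, then
\[
\nm{\Gamma(Rv,\bar u)}_2\lec\nm v_2,\qquad\nm{\Gamma(\bar u,\bar u;R\theta')}_2\lec\hh\theta .
\]
\end{lemma}

\begin{proof}
Let $F=\dq u$, so that $sF_\beta=F-u'(\beta)$. With $\gamma=\beta+\tau s$ we have
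\begin{equation}\label{RF}
R(\beta)F=\int_0^1\big(Du(\gamma)-(R(\gamma)-R(\beta))u'(\gamma)\big)\,d\tau .
\end{equation}
Subtracting $Du(\beta)$ and dividing by $s$ gives
\[
R(\beta)F_\beta=\int_0^1\tau J(\gamma,\beta)\,d\tau,\qquad J(\gamma,\beta)=\dq{Du}(\gamma,\beta)-\dq R(\gamma,\beta)\,u'(\gamma).
\]
By Hardy's inequality \eqref{hardy}, $\nm J_{L^2(\R^2)}\lec\hh{Du}+\nm{R'}_2\nm{u'}_2$. Since $d\gamma=\tau\,d\a$, Minkowski's inequality shows that $R(\beta)F_\beta$ is bounded in $L^2(\R^2)$. By \eqref{B1}, $\HH\bar u'=-\bar u'$ and an integration by parts, for almost every $\a$
\[
\Gamma(Rv,\bar u)=-i(I+\HH)(v\,D\bar u)-\frac1\pi\int\bar F_\beta R(\beta)v(\beta)\,d\beta .
\]
This proves the first bound.

For the second, \eqref{RF} gives $|R(\beta)F|\le\nm{Du}_\infty+\nm{R'}_2\nm{u'}_2$. Hence $|sR(\beta)F_\beta|\lec1$. Also $|sF^2|\le\nm{u'}_2^2$. Write $\theta'(\beta)=-\partial_\beta(\theta(\a)-\theta(\beta))$ and integrate by parts:
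\[
|\Gamma(\bar u,\bar u;R\theta')|=\frac1\pi\Big|\int\dq\theta\,s\,\partial_\beta\big(\bar F^2R(\beta)\big)\,d\beta\Big|\lec\int|\dq\theta|\big(|F|+|R'(\beta)|\big)\,d\beta .
\]
Conclude by Cauchy--Schwarz and \eqref{hardy}.
\end{proof}

Now let $(\tilde u,\tilde R)$ be a second admissible solution with the same data. Let $l=\tilde h\circ h^{-1}$, a bi-Lipschitz map at bounded distance from the identity. For each quantity $f$ attached to the first solution, let $\tilde f$ be its counterpart for the second, and put
\[
f^\sharp=\tilde f\circ l,\qquad\delta f=f-f^\sharp .
\]
Then $D_t(f^\sharp)=(D_tf)^\sharp$.

\begin{lemma}\label{change}
We have
\begin{align}
\nm{\Gamma(\tilde f,\tilde g;\tilde\omega)\circ l-\Gamma(f^\sharp,g^\sharp;\omega^\sharp)}_2&\lec\nm{\tilde f'}_2\nm{\tilde g'}_2\nm{\tilde\omega}_\infty\nm{l'-1}_2,\label{ch1}\\
\nm{R^\sharp(I-\HH)(u^\sharp)'}_2&\lec\nm{l'-1}_2 .\label{ch2}
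\end{align}
\end{lemma}

\begin{proof}
Let $\sigma=l-\a$. Changing variables by $l$ in $\Gamma(\tilde f,\tilde g;\tilde\omega)$ produces the integrand of $\Gamma(f^\sharp,g^\sharp;\omega^\sharp)$ multiplied by $l'(\beta)/\dq l^2=1+O(\M\sigma'(\beta))$. So \eqref{ch1} follows from \eqref{A3}.

For \eqref{ch2}, let $v=\tilde u'\circ l$, so that $(u^\sharp)'=l'v$. Let $\omega=R^\sharp v=(Du)^\sharp$, which is bounded in $L^\infty\cap\dot H^{1/2}$. Changing variables in $\HH\tilde u'=\tilde u'$ gives $v(\a)=\frac1{\pi i}\pv\int\frac{(l'v)(\beta)}{l(\a)-l(\beta)}\,d\beta$. Therefore
\[
(I-\HH)(l'v)=\sigma'v-\frac1{\pi i}\pv\int\mathcal K\,v(\beta)\,d\beta,\qquad\mathcal K=\Big(\frac1s-\frac1{l(\a)-l(\beta)}\Big)l'(\beta)=\frac{\dq\sigma\,l'(\beta)}{s\dq l}.
\]
Since $\pv\int\frac{l'(\beta)}{l(\a)-l(\beta)}\,d\beta=0$, we have $\frac1{\pi i}\pv\int\mathcal K\,d\beta=\HH\sigma'$. Multiply by $R^\sharp(\a)$, and substitute
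\[
R^\sharp(\a)v(\beta)=\omega(\a)-s\dq\omega+s\dq{R^\sharp}v(\beta).
\]
We obtain
\[
|R^\sharp(I-\HH)(l'v)|\lec|\omega|\,|(I-\HH)\sigma'|+\int|\dq\sigma|\big(|\dq\omega|+|\dq{R^\sharp}||v(\beta)|\big)\,d\beta .
\]
Now apply \eqref{A2} and \eqref{A3}.
\end{proof}

\subsection{The difference energy}
Define $\lambda,\mu,\chi$, all vanishing at $t=0$, by
\[
D_t\lambda=\delta\eta,\qquad D_t\mu=\delta m,\qquad D_t\chi=\delta\phi .
\]
They are bounded in $L^2\cap L^\infty$, and $\mu,\chi$ are real. We have $D_tR=(\eta+m)R$, $D_tA=(\phi-m)A$ and $D_t\log l'=-2\Re\delta\eta-\delta m$. Integrate these along particle paths. \emph{Because the two solutions have the same data}, the result is
\begin{equation}\label{ratio}
R^\sharp=e^{-\lambda-\mu}R,\qquad A^\sharp=e^{\mu-\chi}A,\qquad w^\sharp=e^{-\lambda-\chi}w,\qquad l'=e^{-\lambda-\bar\lambda-\mu}.
\end{equation}
In particular $|R^\sharp|\approx|R|$. Put
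\[
\theta=\delta u,\qquad q=iA(e^{-\lambda-\chi}-1),\qquad\kappa=Ae^{-\chi},
\]
and
\[
\mathcal F=\hh\theta^2+\int\frac{|q|^2}\kappa+\nm\mu_2^2+\nm\chi_2^2 .
\]
Then $\mathcal F(0)=0$. Since $|e^{-\lambda}-1|\lec|q|+|\chi|$, it follows from \eqref{ratio} that
\begin{equation}\label{small}
e^{-\lambda}-1,\quad l'-1,\quad\delta A,\quad\delta R/R,\quad\delta w/R\qquad\text{are $O(\mathcal F^{1/2})$ in }L^2 .
\end{equation}
Here the quotients denote the bounded functions given by \eqref{ratio}. From \eqref{ratio} and $\tilde u'\circ l=(u^\sharp)'/l'$ we also get $\eta^\sharp=e^\lambda\bar R(u^\sharp)'$ and $(Du)^\sharp=e^{\bar\lambda}R(u^\sharp)'$. Equivalently,
\begin{equation}\label{deta}
e^{-\lambda}\delta\eta=\bar R\theta'+(e^{-\lambda}-1)\eta,\qquad\delta(Du)=R\theta'+(e^{-\bar\lambda}-1)(Du)^\sharp .
\end{equation}

We claim that
\begin{equation}\label{dphi}
\nm{\delta m}_2+\nm{\delta\phi}_2\lec\mathcal F^{1/2}.
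\end{equation}
By \eqref{phi}, \eqref{ch1} and \eqref{small}, it suffices to bound in $L^2$ the differences
\begin{align*}
\Gamma(f,\bar u)-\Gamma(f^\sharp,\bar u^\sharp)&=\Gamma(\delta f,\bar u)+\Gamma(f^\sharp,\bar\theta),\qquad f=R,\ w,\\
\Gamma(\bar u,\bar u;Du)-\Gamma(\bar u^\sharp,\bar u^\sharp;(Du)^\sharp)&=\Gamma(\bar u,\bar u;\delta(Du))+\Gamma(\bar\theta,\bar u+\bar u^\sharp;(Du)^\sharp).
\end{align*}
The last term on each line is $O(\hh\theta)$ by \eqref{A2}. The term $\Gamma(\delta f,\bar u)$ is covered by the first bound of Lemma~\ref{gain} and \eqref{small}. In $\Gamma(\bar u,\bar u;\delta(Du))$, insert \eqref{deta}. The part containing $R\theta'$ is covered by the second bound of Lemma~\ref{gain}, and the other part by \eqref{A3}. This proves \eqref{dphi}.

Now $D_t\theta=-i\,\delta w=Rq$, which is bounded in $H^1$. Moreover
\[
D_tq=(\phi-m)q-i\kappa e^{-\lambda}(\delta\eta+\delta\phi).
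\]
By \eqref{deta}, the pair $(\theta,q)$ satisfies \eqref{lin} with $|g|\lec|q|+|e^{-\lambda}-1|+|\delta\phi|$. So $\nm g_2\lec\mathcal F^{1/2}$. Since $u'$ is holomorphic, \eqref{ch2} gives $\nm{R(I-\HH)\theta'}_2\lec\mathcal F^{1/2}$. The functions $\kappa^{\pm1}$ and $D_t\kappa$ are bounded. Lemma~\ref{energy}, together with \eqref{transport} for $\mu$ and $\chi$, now yields
\[
\frac{d\mathcal F}{dt}\lec\mathcal F .
\]
Hence $\mathcal F\equiv0$. Thus $l=\a+c(t)$, $u=\tilde u\circ l$ and $R=\tilde R\circ l$. The formula for $b$ commutes with translations, so $b=b^\sharp$. Then $dc/dt=b^\sharp-b=0$, and $l$ is the identity.\qed

\section{The proof of Theorem~\ref{main}}\label{pf3}

\subsection{Compactness}

\begin{lemma}\label{compact}
A sequence of solutions of \eqref{ww} that satisfies \eqref{adm} uniformly has a subsequence converging, locally uniformly on $\cPm\times[0,T]$, to an admissible solution.
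\end{lemma}

\begin{proof}
The functions $u_n$, $R_n-1$ are bounded in $H^1$ and uniformly Lipschitz in $t$ with values in $L^2$. So they are bounded and equicontinuous on $\R\times[0,T]$. A subsequence converges locally uniformly there, and weakly in $H^1$ for each $t$. By \eqref{weak} the limit satisfies \eqref{hol}, and $w_n-1$ and $R_nu_n'$ converge weakly in $L^2$. The bound \eqref{adm} therefore persists.

If bounded functions converge locally uniformly on $\R\times[0,T]$, with a common bound, then their Poisson integrals converge locally uniformly on $\cPm\times[0,T]$. This gives the stated convergence. By Hurwitz's theorem, the limit $R$ has no zeros in $\Pm$.
\end{proof}

\subsection{Existence}
The data $(U_0,R_0)(\cdot-i\epsilon)$ are smooth. They have energy at most $\E_1(0)$ and $L^2$ norm at most $c_0$. By Theorems~\ref{apriori} and \ref{blowup}, the corresponding solutions $(u^\epsilon,R^\epsilon)$ exist on a common interval $[0,T]$, with $\E_1^\epsilon\le C(\E_1(0))$. By Lemma~\ref{control}(i) and \eqref{low}, they satisfy \eqref{adm} uniformly, and hence also condition (a) of Definition~\ref{def}.

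Let $(u,R)$ be a limit given by Lemma~\ref{compact}, along a sequence $\epsilon\to0$. All $z$-derivatives converge locally uniformly in $\Pm$. Fatou's lemma on each horizontal line then gives $\E_1(t)\le C(\E_1(0))$. Define $(U,\Psi,\Pf)$ by \eqref{ext}, and define $(U^\epsilon,\Psi^\epsilon,\Pf^\epsilon)$ in the same way, starting from $\Psi_0(\cdot-i\epsilon)$. By \S\ref{recover}, $(U,\Psi,\Pf)$ is $C^1$ on $\Pm\times[0,T]$ and solves \eqref{sys}. The $L^2$ bounds and the limits at infinity hold because $u$ and $R-1$ are bounded in $H^1$.

The data converge in $H^1$, so $w^\epsilon(0)-1$ converges in $L^2$. It is also bounded in $H^1$, and (c) follows. Condition (b) holds for $U$, $R$ and $\Pf$, which are given by Poisson integrals. By \eqref{weak}, $\Psi^\epsilon\to\Psi$ in $\Pm$. It remains to extend this convergence to the boundary.

The fields $b^\epsilon$ are uniformly bounded and uniformly Lipschitz in $\a$, and they converge to $b$ by \eqref{weak}. So the flows $h^\epsilon$ and their inverses converge locally uniformly, and stay within a fixed distance of the identity. Since $D_tZ^\epsilon=\bar u^\epsilon$,
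\begin{equation}\label{lagr}
Z^\epsilon(h^\epsilon(\a,t),t)=\Psi_0(\a-i\epsilon)+\int_0^t\bar u^\epsilon(h^\epsilon(\a,\tau),\tau)\,d\tau .
\end{equation}
The map $\Psi_0$ is uniformly continuous on $\cPm$, because it is continuous and $\partial_z\Psi_0\to1$. It follows that $Z^\epsilon(\cdot,t)-Z^\epsilon(\cdot,0)$ is uniformly bounded and converges locally uniformly. By \eqref{ext}, $\Psi^\epsilon(\cdot,t)-\Psi^\epsilon(\cdot,0)$ is a bounded holomorphic function, so it is the Poisson integral of these boundary values. Hence $\Psi^\epsilon\to\Psi$ locally uniformly on $\cPm\times[0,T]$. This proves (b) and the continuity of $\Psi$.

In the limit, \eqref{lagr} becomes
\begin{equation}\label{X}
X(\a,t):=Z(h(\a,t),t)=Z_0(\a)+\int_0^t\bar u(h(\a,\tau),\tau)\,d\tau .
\end{equation}
So the interface moves with the fluid. By \S\ref{recover}, we obtain a solution of \eqref{euler} as long as the interface is a Jordan curve.

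\subsection{Uniqueness}
Let $(U,\Psi,\Pf)$ be any solution in the sense of Definition~\ref{def}. By (a) and Lemma~\ref{control}(i), its approximants satisfy \eqref{adm} uniformly. By (b) and Lemma~\ref{compact}, the boundary values of $(U,1/\Psi_z)$ form an admissible solution with data $(u_0,R_0)$. By Theorem~\ref{unique}, they equal $(u,R)$. The relation $\partial_t\Psi_n=-B_n/R_n$ passes to the limit in $\Pm$ by \eqref{weak}, so $\Psi$ is given by \eqref{ext}. Then \eqref{sys} determines $\Pf$. This proves part 1.

\subsection{The chord-arc interfaces}
Under the hypothesis of part 2, $Z_0$ is locally absolutely continuous. We have $Z_0'=1/R_0$ wherever $R_0\ne0$. This is a set of full measure, since $R_0$ is a nonzero bounded holomorphic function. Let $L=C(\E_1(0))\ge1$ be a bound for $|Du|=|\eta|$ on $[0,T]$. From $b'=2\Re\eta+m$ and $D_tR=(\eta+m)R$ we get, almost everywhere,
\[
|(u\circ h)'|=|Du\circ h|\,\frac{h'}{|R\circ h|}=|Du\circ h|\,|Z_0'|\exp\int_0^t\Re\eta\circ h\le Le^{LT}|Z_0'| .
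\]
Put $T_1=2Le^{LT}$. For $t\le\min\{T,\delta/T_1\}$, \eqref{X} gives $|X'-Z_0'|\le\frac\delta2|Z_0'|$. Hence
\[
|X(\a,t)-X(\beta,t)|\ge\frac\delta2\int_\a^\beta|Z_0'|\ge\frac\delta3\int_\a^\beta|X'|\qquad(\a<\beta).
\]
So the interface is chord-arc, and in particular it is a Jordan curve. Part 2 now follows from part 1.\qed

\begin{remark}\label{cont}
Consider a sequence of data with $\E_1(0)$ and $c_0$ uniformly bounded, such that $(u_0,R_0)$ converges pointwise. By Lemma~\ref{compact} and Theorem~\ref{unique}, the solutions $(U,1/\Psi_z)$ converge, locally uniformly on $\cPm\times[0,T]$, to the solution with the limiting data.
\end{remark}

\appendix

\section{Basic inequalities}
Hardy's inequality states that for every $\a$
\begin{equation}\label{hardy}
\nm{\dq f(\a,\cdot)}_2\le2\nm{f'}_2 .
\end{equation}
Let $\mathcal I(\a)=\int|\dq f\dq g\,\omega(\beta)|\,d\beta$. Then
\begin{align}
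\nm{\mathcal I}_\infty&\lec\nm{f'}_2\nm{g'}_2\nm\omega_\infty,\label{A1}\\
\nm{\mathcal I}_2&\lec\hh f\nm{g'}_2\nm\omega_\infty,\label{A2}\\
\nm{\mathcal I}_2&\lec\nm{f'}_2\nm{g'}_2\nm\omega_2 .\label{A3}
\end{align}
The first two follow from Cauchy--Schwarz in $\beta$ and \eqref{hardy}. For the third, first use $|\dq f|\le\M f'(\a)$.

\section{Identities}\label{iden}
From $|\partial|f=\frac1\pi\pv\int\dq f\,s^{-1}d\beta$ and $\dq{fg}=f(\a)\dq g+g(\a)\dq f-s\dq f\dq g$ we get
\begin{equation}\label{B1}
\Gamma(f,g)=f|\partial|g+g|\partial|f-|\partial|(fg)=i[f,\HH]g'+i[g,\HH]f'.
\end{equation}
This holds for $f,g\in\mathbb C+H^1$ by density. Changing variables by $h$ and differentiating in time gives
\begin{equation}\label{B2}
D_t\Gamma(f,g)=\Gamma(D_tf,g)+\Gamma(f,D_tg)+\frac1\pi\int\dq f\dq g\big(b'(\beta)-2\dq b\big)\,d\beta .
\end{equation}

\begin{proof}[Proof of \eqref{bA}]
Since $\HH R'=R'$ and $\HH\bar u'=-\bar u'$,
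\[
(I-\HH)(\bar uR)'=2R\bar u'+[R,\HH]\bar u'+[\bar u,\HH]R'=2\bar\eta-i\Gamma(R,\bar u).
\]
The real part is the first identity. The second follows from $\Gamma(u,\bar u)=i\bar uu'-iu\bar u'-i\HH(|u|^2)'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{struct}]
Let $\mathcal D=\partial_t+B\partial$, so that $D_t=\mathcal D+\bar uD$. The operator $\mathcal D$ preserves holomorphic functions. It commutes with $D$, by the second equation of \eqref{hol}. The Leibniz rule now gives \eqref{comm}.

Put $\phi_0=m+D_tA/A$. Then $D_tw=(\eta+\phi_0)w=\bar w\,Du+\phi_0w$, and we must show that $\phi_0=\phi$. Let $\omega=Du$. Compare the two expressions
\[
D_t^2u=-i\bar w\omega-i\phi_0w,\qquad D_t^2u=\mathcal D^2u+2\bar u\,D\mathcal Du+\bar u^2D\omega+(i\bar w-i)\omega .
\]
Dividing by $R$, we find
\[
-iA\phi_0=\mathcal D^2u/R+2\bar u(\mathcal Du)'+\bar u^2\omega'+(2i\bar w-i)u'.
\]
Apply $I-\HH$, which annihilates holomorphic functions, and then substitute $\mathcal Du=i-iw-\bar u\omega$:
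\[
-i(I-\HH)(A\phi_0)=-2i[\bar u,\HH]w'+2i[\bar w,\HH]u'+[\bar u^2,\HH]\omega'-2[\bar u,\HH](\bar u\omega)'.
\]
The last two terms add up to
\[
\frac1{\pi i}\int\frac{\partial_\beta\big((\bar u(\a)-\bar u(\beta))^2\omega(\beta)\big)}s\,d\beta=i\Gamma(\bar u,\bar u;\omega).
\]
Multiply by $i$ and take real parts. Since $A\phi_0$ is real and $\overline{[\bar w,\HH]u'}=-[w,\HH]\bar u'$,
\[
A\phi_0=2\Re\big([\bar u,\HH]w'+[w,\HH]\bar u'\big)-\Re\Gamma(\bar u,\bar u;Du).
\]
By \eqref{B1}, the right side is that of \eqref{phi}.
\end{proof}

\end{document}
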